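\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\rbold}{\mathbf{r}}
\newcommand{\pc}{^{\wedge}_{p}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

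\title[Exponents of $p$-completed classifying spaces]
{Homotopy exponents of $p$-completed classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime $p$ there is a finite group whose
$p$-completed classifying space has homotopy classes of arbitrarily large
order. This answers a question of Cohen and Levi. The classes are detected in
layers of the Goodwillie tower, by means of a factorization criterion that
extends the recent counterexamples to Moore's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the space $BG\pc$ obtained by completing the classifying
space of a finite group $G$ at a prime $p$. This space has the mod~$p$
homology of $G$. Its homotopy groups are finite $p$-groups, and typically
infinitely many of them are nonzero. We say that a space \emph{has an
exponent} if a single power of $p$ annihilates its homotopy groups in all
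sufficiently high degrees. For $BG\pc$, this means that the orders of all
homotopy classes are bounded.

Cohen and Levi asked whether $BG\pc$ always has an exponent \cite{Levi, CL},
and there were good reasons to expect that it does. For $p$-perfect $G$, Levi
proved the corresponding statement for the homology of $\Omega BG\pc$. For
many families of groups he also built $\Omega BG\pc$ out of spheres and their
loop spaces by finitely many fibrations, which gives an exponent. Moreover, an
embedding $G\subset SU(n)$ reduces the question to the same question for
$(SU(n)/G)\pc$, where Moore's conjecture on rationally elliptic complexes
predicted a positive answer. Our goal is to show that the answer is negative
at every prime.

The groups that we use are easy to describe. Let $\Ocal$ be the ring of
integers in the unramified quadratic extension of $\Q_p$, and let
$\mu\subset\Ocal^\times$ be the group of roots of unity of order dividing
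$p+1$. Then $\mu$ acts by multiplication on
$A_r=p^{-r}\Ocal/\Ocal\cong(\Z/p^r)^2$. Let $K_j\subset\mu^j$ be the kernel
of the product map $\mu^j\to\mu$. For a sequence $\rbold=(r_1,\dots,r_j)$, put
\begin{equation}\label{eq:groups}
G(\rbold)=(A_{r_1}\times\dots\times A_{r_j})\rtimes K_j .
\end{equation}

\begin{theorem}\label{thm:main}
For every prime $p$ there is a finite group $G$ such that $BG\pc$ has no
exponent. Thus for each $k$, infinitely many of the groups $\pi_i(BG\pc)$
contain an element of order $p^k$. One can take $G$ to be a product of two
groups of the form~\eqref{eq:groups}.
\end{theorem}

We prove the theorem in Section~\ref{sec:assembly}. The group $G$ is
metabelian, and its Sylow $p$-subgroup is abelian and normal.

Cohen had conjectured that $\Omega BG\pc$ always has a finite resolution by
spheres. Levi disproved this \cite{LeviCounter}, but one could still hope for
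a finite resolution by spheres together with Moore spaces.

\begin{corollary}\label{cor:resolution}
For the group in Theorem~\ref{thm:main}, no iterated loop space of $BG\pc$ can
be obtained from spheres, odd primary Moore spaces, and Eilenberg--Mac~Lane
spaces by finitely many steps of looping, taking retracts, and taking fibers
or total spaces of fibrations.
\end{corollary}

\begin{example}
Let $p=2$. Then $A_r$ is the group of elements of order dividing $2^r$ in the
diagonal torus of $SU(3)$, and $\mu\cong\Z/3$ permutes the diagonal entries
cyclically. So $G$ is a group of monomial matrices in a product of copies
of~$SU(3)$.
\end{example}

\subsubsection*{Connection with other work}
The classes of large order are detected in layers of the Goodwillie tower of
the identity. The $n$-th layer is built from the partition complex $\Pcal_n$
\cite{Johnson, AM}. Arone, Dwyer, and Lesh \cite{ADL} showed that a
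$p$-subgroup of $\Sigma_n$ has contractible fixed points on $\Pcal_n$ unless
it is elementary abelian and acts freely on the $n$ letters. Transfers for a
transitive subgroup of this kind are the source of the recent counterexamples
to Moore's conjecture by Ionin, Kuzminskiy, Mikhailov, and Semidetnov
\cite{IKMS} and by Huang, Li, Wu, and Yang \cite{HLWY}.

Our proof depends on that work. We quote one result from the preprint
\cite{HLWY}, as Theorem~\ref{thm:HLWY}. The argument in two adjacent degrees
in Section~\ref{sec:criterion} is adapted from both papers, and the pinch
construction in Section~\ref{sec:layers} follows \cite{IKMS}. Those papers
treat particular suspensions, and they use splittings of the loop spaces. What
is new here is a criterion that requires no splitting, together with a way of
verifying it for classifying spaces. Our groups contain elements of order at
least $p^{16}$. We do not decide the question for simple groups, or for groups
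with elementary abelian Sylow subgroups.

\medskip

Here is an outline of the proof of Theorem~\ref{thm:main}. We exhibit two maps
between finite complexes that cannot both factor through a space with an
exponent (Theorem~\ref{thm:criterion}). Each is a wedge of two copies of a map
that involves a Moore spectrum of large order and the cone $C$ on $\alpha_1$.

To factor these maps, we first replace $A_r$ by a torus. The relevant space is
then a flag space $\Fl$ with an action of $\mu$, which has a suspension of $C$
as a stable summand. Although $\Fl$ is not a suspension, the completed orbit
space of $K_j$ on $\Fl^j$ behaves like one in two respects. A $2$-sphere in
the first factor gives a map into it from a suspension of a smash product. A
cohomology class of the last factor gives a map out of it to a suspension of a
smash product. Stably, the composite is a sum over $K_j$
(Proposition~\ref{prop:in-out}), and we evaluate this sum by orthogonality of
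characters. Finally, a compactness argument brings us back from tori to finite
groups.

\subsubsection*{Organization}\mbox{}\\
\indent Section~\ref{sec:layers} collects what we need about the Goodwillie
tower, and Section~\ref{sec:criterion} proves the factorization criterion.
Section~\ref{sec:flags} studies the flag space and its finite approximations.
Section~\ref{sec:orbits} constructs maps into and out of orbit spaces.
Section~\ref{sec:assembly} combines these results to prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:resolution}.

\subsubsection*{Notation and Terminology}\mbox{}\\
\indent We fix a prime $p$ and put $q=p^{16}$ and $\delta=2p-2$. Spectra and
simply connected spaces are $p$-completed without further mention. For other
spaces we write the completion explicitly. We use two facts from \cite{BK}.
If $X$ is connected and $H_1(X;\F_p)=0$, then $X\pc$ is simply connected and
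has the mod~$p$ homology of $X$. Completion preserves fibrations with
connected fiber and simply connected base.

If $Y$ is $k$-connected and the mod~$p$ homology of $X$ vanishes above degree
$2k$, then homotopy classes of maps $X\to Y$ are the same as stable homotopy
classes. We then say that these maps are \emph{in the stable range}. A finite
spectrum with cells in dimensions between $k+1$ and $2k$ is regarded as a
space. The \emph{double} of a map $f$ is $f\vee f$.

Let $M$ be the mod~$q$ Moore spectrum and $M^\vee=\Sigma^{-1}M$ its dual. The
spectrum $M$ has a multiplication whose unit is the bottom cell $S^0\to M$.
Let $Q$ be the Thom spectrum of $\Omega S^{2p-1}\to\Omega SU(p)\to BU$, where
the first map is obtained by looping a generator of $\pi_{2p-1}SU(p)$. It is a
ring spectrum, and its homology is polynomial on one generator of degree
$\delta$. Its $m\delta$-skeleton is denoted $Q_m$. We write
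$C=Q_1=S^0\cup_{\alpha_1}e^\delta$, with bottom cell $\iota\colon S^0\to C$
and collapse $\kappa\colon C\to S^\delta$. For $p=2$, read $\eta$ for
$\alpha_1$ and $Sq^2$ for $P^1$. For $m\le m'$, the \emph{standard maps}
\[
M^\vee\wedge Q_m\longrightarrow Q_{m'}
\qquad\text{and}\qquad
Q_m\longrightarrow M\wedge Q_{m'}
\]
are the smash products of the inclusion $Q_m\to Q_{m'}$ with $M^\vee\to S^0$
and with $S^0\to M$, respectively.

\section{Layers of the Goodwillie tower}\label{sec:layers}

In this section we state the result that we take from \cite{HLWY}. We then
compare a layer of the tower with the homotopy groups of a highly connected
suspension.

Let $\partial_n$ be the $n$-th derivative of the identity functor of pointed
spaces. For a spectrum or pointed space $X$, put
$\Dcal(X)=\partial_n\wedge X^{\wedge n}$, with the diagonal action of
$\Sigma_n$. Put $\Qcal=\Dcal(\Sigma^2Q)$. Define a $\Sigma_n$-spectrum $W$ by
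the first of the following two dual cofiber sequences:
\[
W\xrightarrow{\ \xi\ }S^0\longrightarrow M^{\wedge n},
\qquad\qquad
(M^\vee)^{\wedge n}\longrightarrow S^0\xrightarrow{\ \xi^\vee\ }W^\vee .
\]
Both $\xi$ and $\xi^\vee$ are rational equivalences. We write $\tr$ for the
transfer from the homotopy orbits of a finite group to the underlying
spectrum.

\begin{theorem}[{\cite[Proposition 4.1 and Lemma 4.3]{HLWY}}]\label{thm:HLWY}
For each integer $z\ge14$ there exist integers $e>n>1$, a transitive
elementary abelian $p$-subgroup $E\subset\Sigma_n$, a finite connected free
$E$-complex $J$ with a vertex $o$, and a $\Z_p$-linear map
$\lambda\colon\pi_e\Qcal\to\Z_p$, with the following properties.
\begin{enumerate}
\item The map $\lambda$ takes values in $p^z\Z_p$ on the image of
\[
\pi_e(J_+\wedge\Qcal)_{hE}\xrightarrow{\ \tr\ }\pi_e(J_+\wedge\Qcal)
\longrightarrow\pi_e\Qcal .
\]
\item There are classes $x\in\pi_e(\Qcal\wedge W^\vee)_{h\Sigma_n}$ and
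$\gamma\in\pi_e\Qcal$ such that $\lambda(\gamma)=1$ and
$q\tr(x)=\gamma\wedge\xi^\vee$ modulo torsion.
\item There is a class $c\in\pi_0(J_+\wedge W^\vee)_{hE}$ such that
$q\tr(c)=o\wedge\xi^\vee$ modulo torsion.
\end{enumerate}
\end{theorem}

\begin{remark*}
In the notation of \cite[Section 4]{HLWY}, our $\Qcal$ is $\Sigma A$, our $e$
is $e+1$, and our $J$ is $K$. Parts (2) and (3) are stated there in terms of
maps $p_i\colon W^\vee\to S^0$ with $p_i\xi^\vee=q$. The two formulations
agree because $\xi^\vee$ is a rational equivalence and $J$ is connected. The
statements there are $p$-local. All the spectra have finite type, so we may
tensor with~$\Z_p$.
\end{remark*}

The next proposition is a version of \cite[Lemma 7]{IKMS}. We need less than
is proved there, and we include an argument that applies at every prime.

\begin{proposition}\label{prop:pinch}
Fix $n$, $e$, $E$, and $J$ as in Theorem~\ref{thm:HLWY}. There is an integer
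$\nu\ge2$ such that the following holds for all sufficiently large $\beta$,
with $i=e+n(\beta-2)$.
\begin{enumerate}
\item For $(\beta-2)$-connected finite suspensions $X$ there are natural
homomorphisms $\nabla\colon\pi_k\Dcal(X)_{h\Sigma_n}\to\pi_kX$ for $k\le i$.
They are also defined on the relative groups of a map, compatibly with the
long exact sequences.
\item For $(\beta-1)$-connected finite $\nu$-fold suspensions $X$ there is a
homomorphism $\Phi\colon\pi_iX\to\pi_i\Map(J_+,\Dcal(X))^{hE}$. It is natural
for $\nu$-fold suspensions of maps.
\item Let $\Phi_o\colon\pi_iX\to\pi_i\Dcal(X)$ be $\Phi$ followed by
evaluation at $o$. Then $\Phi_o\nabla=\tr$ modulo torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cross(X)$ be the total homotopy fiber of the cube obtained from
$X^{\vee n}$ by collapsing summands. By the Hilton--Milnor theorem
\cite{Milnor}, $\pi_*\cross(X)$ is the summand of $\pi_*(X^{\vee n})$ given by
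the basic Whitehead products that involve all $n$ letters. In a range of
degrees of the form $k\le(n+1)\beta-O(1)$, only the multilinear products
contribute, and they contribute through stable homotopy groups. In such a
range, the natural $\Sigma_n$-equivariant multilinearization map
$\cross(X)\to\Omega^\infty\Dcal(X)$ is an isomorphism on homotopy groups
\cite{Johnson, Goodwillie}. The space $\cross(X)$ is $n(\beta-2)$-connected,
so it also agrees with its suspension spectrum in this range. We take $\beta$
so large that the range includes $i+\dim J+2$.

The fold map $\cross(X)\to X^{\vee n}\to X$ is $\Sigma_n$-invariant, so it
factors naturally through the pointed homotopy orbits of $\cross(X)$. In our
range, these orbits have the homotopy groups of $\Dcal(X)_{h\Sigma_n}$. This
gives~(1).

For (2), let $T(X)$ be the suspension spectrum of the $n(\beta-1)$-connected
cover of $X$. Since $i>n(\beta-1)$, we have $\pi_iT(X)=\pi_iX$. Consider the
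composite from the total fiber of the cube of collapses, through
$T(X^{\vee n})$, to the total cofiber of the cube of inclusions of summands.
It is an equivalence, because the inclusions split the collapses. Hence the
total fiber is a natural $\Sigma_n$-equivariant retract of $T(X^{\vee n})$.
Now $\cross(X)$ is $n(\beta-1)$-connected, so this total fiber agrees in our
range with $\Sigma^\infty\cross(X)$, and hence with $\Dcal(X)$.

Embed $J$ in $\R^\nu$, and identify the set of letters with $E$. The map
$y\mapsto(g^{-1}y)_{g\in E}$ is an $E$-map from $J$ to the space of ordered
configurations of $n$ points in $\R^\nu$. Collapsing onto small cubes around
these points gives an $E$-equivariant family of pinch maps
$X\to X^{\vee n}$, parametrized by $J$. Apply $T$ and the retraction to
obtain~$\Phi$.

For (3), it is enough to consider the image in $\pi_i\Dcal(X)_{h\Sigma_n}$ of
a class $v\in\pi_i\cross(X)$, since such images span rationally. The transfer
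of this image is $\sum_{\sigma\in\Sigma_n}\sigma v$. We may assume that
$v=w(\iota_1,\dots,\iota_n)\circ\alpha$, where $w$ is a multilinear Whitehead
product, the $\iota_k$ are the inclusions of the summands, and $\alpha$ is a
suspension. Folding and then pinching replaces each $\iota_k$ by
$\iota_1+\dots+\iota_n$. Since $X$ is a double suspension, $w$ is additive in
each variable, and the result is
\[
\sum_f w(\iota_{f(1)},\dots,\iota_{f(n)})\circ\alpha ,
\]
summed over all self-maps $f$ of the set of letters. The retraction kills the
terms in which $f$ is not surjective. The remaining terms add up to
$\sum_\sigma\sigma v$.
\end{proof}

\section{A factorization criterion}\label{sec:criterion}

The main result of this section is the theorem below. Its hypothesis involves
only two maps, and neither of them is a retraction. The proof comes at the end
of the section.

\begin{theorem}\label{thm:criterion}
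Let $b\ge1$, $d$, and $d'$ be integers such that $d'-1\ge8pb$, such that
$d-1\ge pb(d'-1)$, and such that $(d-1)(d'-1)$ is prime to $2p$. Let $Z$ be a
simply connected space. Suppose that the doubles of the standard maps
\[
\Sigma^dM^\vee\wedge C\longrightarrow\Sigma^dQ_b
\qquad\text{and}\qquad
\Sigma^{d'}C\longrightarrow\Sigma^{d'}M\wedge Q_b
\]
both factor through $Z$ up to homotopy. Then $Z$ has no exponent.
\end{theorem}

The first step is to pass from $C$ to arbitrarily large skeleta of $Q$. The
following lemma appears in both \cite{IKMS} and \cite{HLWY}.

\begin{lemma}\label{lem:skeleta}
If $m\ge1$ and $t\ge pm$, then the inclusion $Q_m\to Q_t$ factors through the
multiplication $C^{\wedge t}\to Q_t$.
\end{lemma}

\begin{proof}
Choose $l$ with $m\le l\le t$ such that $l+1$ is a power of $p$. The two-cell
complex $C$ satisfies $C\simeq\Sigma^\delta C^\vee$. The multiplication and
its dual therefore give a composite
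\[
\Sigma^{l\delta}Q_l^\vee\longrightarrow C^{\wedge l}\longrightarrow Q_l .
\]
On homology in degree $k\delta$, this is multiplication by a unit times
$\binom lk$, which is prime to $p$. Hence $C^{\wedge l}\to Q_l$ has a section.
Restrict the section to $Q_m$ and smash it with $t-l$ copies of $\iota$.
\end{proof}

\begin{lemma}\label{lem:promote}
Assume the hypotheses of Theorem~\ref{thm:criterion}, and fix $m,N\ge1$. There
are arbitrarily large $\beta\equiv2\pmod{2p^N}$ for which the following holds.
There are integers $m''\ge m'\ge m$, with $m''\delta\le\beta/4$, such that
each of the standard maps
\[
\Sigma^\beta M^\vee\wedge Q_m\longrightarrow\Sigma^\beta Q_{m'}
\longrightarrow\Sigma^\beta M\wedge Q_{m''}
\]
factors through $\Omega Z$ after looping.
\end{lemma}

\begin{proof}
Since $(d-1)(d'-1)$ is prime to $2p$, there are arbitrarily large
$\beta\equiv2\pmod{2p^N}$ with
\[
\beta-1=t(d-1)=t'(d'-1)
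\]
for integers $t$ and $t'$. We may assume that $t\ge pm$, and we have
$t'\ge pbt$. Put $m'=bt$ and $m''=bt'$.

The Hilton--Milnor decomposition is natural in the two wedge summands. Hence,
for a map $f$ of connected spaces, $\Omega\Sigma(f^{\wedge t})$ is a retract
of $\Omega\Sigma(f\vee f)$. It follows that the maps
\[
\Sigma^\beta(M^\vee\wedge C)^{\wedge t}\longrightarrow
\Sigma^\beta Q_b^{\wedge t},
\qquad
\Sigma^\beta C^{\wedge t'}\longrightarrow
\Sigma^\beta(M\wedge Q_b)^{\wedge t'}
\]
factor through $\Omega Z$ after looping.

Follow each of these maps by multiplication. Precede the first by the smash
product of the map $Q_m\to C^{\wedge t}$ from Lemma~\ref{lem:skeleta} with the
map $M^\vee\to(M^\vee)^{\wedge t}$ dual to multiplication. Precede the second
by the map $Q_{m'}\to C^{\wedge t'}$ from Lemma~\ref{lem:skeleta}. Stably, the
composites are the standard maps. The dimension of every cell involved differs
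from $\beta$ by at most $2pbt'\le\beta/4$, so all of this takes place in the
stable range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $p^w$ annihilates $\pi_kZ$ for all large $k$. Apply
Theorem~\ref{thm:HLWY} with $z\ge2w$. Choose an integer $m\ge1$ and a finite
connected $\Sigma_n$-subcomplex $J'\subset E\Sigma_n$ such that $J'$ receives
an $E$-map from $J$, and such that $x$ comes from
\[
\pi_e\bigl(J'_+\wedge\Dcal(\Sigma^2Q_m)\wedge W^\vee\bigr)_{h\Sigma_n}.
\]
Oriented stable spherical fibrations over $J'/\Sigma_n$ form a finite
$p$-group. So there is an $N$ such that the spherical fibration associated to
$2p^N$ copies of the permutation representation is stably trivial over
$J'/\Sigma_n$. Choose a large $\beta$ as in Lemma~\ref{lem:promote}, and call
the resulting maps
\[
X_-\longrightarrow X_0\longrightarrow X_+ .
\]
For large $\beta$ these are $\nu$-fold suspensions, and
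Proposition~\ref{prop:pinch} applies. Over $J'$, and hence over $J$, a
trivialization identifies $\Dcal(\Sigma^\beta Q)$ equivariantly with
$\Sigma^{n(\beta-2)}\Qcal$. Put $i=e+n(\beta-2)$, and write $\lambda$ also for
the composite
\[
\pi_i\Dcal(X_0)\longrightarrow\pi_i\Dcal(\Sigma^\beta Q)\cong\pi_e\Qcal
\xrightarrow{\ \lambda\ }\Z_p .
\]

We first use $X_-$ to construct a class in $\pi_iX_0$. By the definition of
$W^\vee$, the class $x$ determines a relative class
\[
x'\in\pi_i\bigl(\Dcal(X_0)_{h\Sigma_n},\,\Dcal(X_-)_{h\Sigma_n}\bigr).
\]
The space $X_-$ is rationally trivial, so $x'$ corresponds to an element
$\bar x$ of $\pi_i\Dcal(X_0)_{h\Sigma_n}\otimes\Q$. By
Theorem~\ref{thm:HLWY}(2), we have $\lambda(\tr\bar x)=1/q$.

The factorization $\Omega X_-\to\Omega Z\to\Omega X_0$ sends
$\nabla x'\in\pi_i(X_0,X_-)$ to an element of the third group in the exact
sequence
\[
\pi_iZ\longrightarrow\pi_iX_0\longrightarrow
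\pi_{i-1}(\Omega X_0,\Omega Z)\longrightarrow\pi_{i-1}Z .
\]
The outer groups are killed by $p^w$. Hence $p^w$ times this element lifts to
a class $y\in\pi_iX_0$, and rationally $y=p^w\nabla\bar x$. By
Proposition~\ref{prop:pinch}(3),
\begin{equation}\label{eq:value}
\lambda(\Phi_oy)=p^w/q .
\end{equation}

Now we use $X_+$. The map $\pi_iX_0\to\pi_iX_+$ factors through $\pi_iZ$, so
it kills $p^wy$. By naturality, the image of $\Phi(p^wy)$ in
$\pi_e\Map(J_+,\Qcal)^{hE}$ maps to zero in
$\pi_e\Map(J_+,\Qcal\wedge M^{\wedge n})^{hE}$. It therefore lifts to
$\pi_e\Map(J_+,\Qcal\wedge W)^{hE}$. By duality, a lift is an $E$-map
\[
g\colon\Sigma^eJ_+\wedge W^\vee\longrightarrow\Qcal
\]
such that $g\circ(o\wedge\xi^\vee)$ is the image of $\Phi_o(p^wy)$.

Using the diagonal of $J$, lift $g$ to an $E$-map with target
$J_+\wedge\Qcal$. On homotopy orbits, this map sends $c$ to a class in
$\pi_e(J_+\wedge\Qcal)_{hE}$. The transfer is natural, so
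Theorem~\ref{thm:HLWY}(1) gives $\lambda(g\circ\tr c)\in p^z\Z_p$. By
Theorem~\ref{thm:HLWY}(3) and \eqref{eq:value},
\[
p^{2w}/q=\lambda\bigl(g\circ(o\wedge\xi^\vee)\bigr)
=q\,\lambda(g\circ\tr c)\in qp^z\Z_p .
\]
This contradicts $z\ge2w$.
\end{proof}

\section{Flag spaces}\label{sec:flags}

In this section we replace $BA_r$ by a space with finite mod~$p$ cohomology.
We then construct the stable maps that we need on a single factor of the
product in~\eqref{eq:groups}.

Let $A_\infty=\bigcup_rA_r$, so that $(BA_\infty)\pc=K(\Ocal,2)$. We define a
space $B$ and a map $B(A_\infty\rtimes\mu)\to B$. If $p$ is odd, then $\mu$
and the Galois involution of $\Ocal$ generate a dihedral group $\Gamma$ of
order $2p+2$. We take $B$ to be the Clark--Ewing space
$B(A_\infty\rtimes\Gamma)\pc$ \cite{CE}. If $p=2$, we identify $A_\infty$ with
the $2$-power torsion in the diagonal torus of $SU(3)$ and $\mu$ with the
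group of cyclic permutation matrices, and we take $B=BSU(3)$.

For $1\le r\le\infty$, let $N_r$ be the $\mu$-cover of the homotopy fiber of
$B(A_r\rtimes\mu)\to B$. It is a $\mu$-space whose underlying space is the
homotopy fiber of $BA_r\to B$. The \emph{flag space} is the $\mu$-space
$\Fl=(N_\infty)\pc$. It is the homotopy fiber of $K(\Ocal,2)\to B$.

Over $\F_{p^2}$, the cohomology of $K(\Ocal,2)$ is polynomial on classes $x$
and $y$ of degree two. The group $\mu$ acts on them by mutually inverse
faithful characters. In both cases of the definition, the cohomology of $B$ is
the subring generated by $xy$ and $x^{p+1}+y^{p+1}$. In particular, $B$ is
$3$-connected. The Eilenberg--Moore spectral sequence gives
\begin{equation}\label{eq:flag}
H^*(\Fl;\F_{p^2})=\F_{p^2}[x,y]/(xy,\ x^{p+1}+y^{p+1}).
\end{equation}
A basis consists of $1$, $x^{p+1}$, and the classes $x^k$ and $y^k$ for
$1\le k\le p$. For finite $r$ we have $\pi_1N_r=A_r$, and there is a fibration
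$K(\Ocal,1)\to N_r\to\Fl$. So the mod~$p$ homology of $N_r$ vanishes above
degree $2p+4$.

\begin{lemma}\label{lem:base}
The space $B$ has an exponent.
\end{lemma}

\begin{proof}
The cohomology of $\Omega B$ is exterior on classes of degrees $3$ and $2p+1$.
There is a map $\Omega B\to S^{2p+1}$ that realizes the second generator. For
$p=2$ it is the projection $SU(3)\to S^5$. For odd $p$ the obstructions have
coefficients in the first and second stable stems, which vanish. The fiber of
this map has the cohomology of $S^3$, and so it is $S^3$. Spheres have
exponents \cite{James, Toda}.
\end{proof}

The invariants of $\mu$ in \eqref{eq:flag} are spanned by $1$ and $x^{p+1}$.
Hence $(\Fl_{h\mu})\pc$ is $(2p+1)$-connected. Let $R$ be the homotopy fiber
of $\Fl\to(\Fl_{h\mu})\pc$. Then the map $R\to\Fl$ is $(2p+1)$-connected. We
write $\Tr\colon\Ocal\to\Z_p$ for the trace.

\begin{lemma}\label{lem:summand}
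There is a stable map $s\colon\Sigma^2C\to\Fl$ that lifts to $R$ and has the
following property. For each $\Z_p$-linear map $\ell\colon\Ocal\to\Z_p$, there
is a stable map $\rho_\ell\colon\Fl\to\Sigma^2C$ such that
\[
\rho_\ell\circ h\circ s=\ell(h)\cdot\id\qquad\text{for all }h\in\mu .
\]
\end{lemma}

\begin{proof}
The ring $\Ocal$ is a direct factor of $\Z_p[\mu]$. Let $V$ be the
corresponding summand of $\Sigma^\infty\Fl$, so that $\Ocal$ acts on $V$ in
the homotopy category. The cohomology of $V$ is spanned by $x$, $y$, $x^p$,
and $y^p$. The operation $P^1\colon H^2(V;\F_p)\to H^{2p}(V;\F_p)$ is the
$p$-th power, which is an isomorphism by \eqref{eq:flag}. Since $P^1$ detects
the generator $\alpha_1$ of the $(2p-3)$-stem, $V$ is a wedge of two copies of
$\Sigma^2C$.

It follows that the element $1\in\Ocal=\pi_2V$ extends to a map
$s\colon\Sigma^2C\to V$. If $\theta_1,\theta_2$ is a basis of $\Ocal$, then
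\[
(\theta_1s,\theta_2s)\colon\Sigma^2C\vee\Sigma^2C\longrightarrow V
\]
is an isomorphism on $H^2$. It commutes with $P^1$, so it is an equivalence.
Define $\rho_\ell$ to be the projection to $V$, followed by the inverse of
this equivalence and by $(\ell(\theta_1),\ell(\theta_2))$. Finally, $s$ lifts
to $R$ because $\Sigma^2C$ has dimension $2p$.
\end{proof}

The next lemma provides the one unstable map out of $\Fl$ that we need.

\begin{lemma}\label{lem:seed}
There is a $\mu$-map $\tilde u\colon E\mu\times\Fl\to\mu_+\wedge S^{2p}$ whose
component $u\colon\Fl\to S^{2p}$ at $1\in\mu$ satisfies
\[
u\circ h\circ s=\Tr(h)\cdot\Sigma^2\kappa
\]
stably, for all $h\in\mu$.
\end{lemma}

\begin{proof}
Stable maps $\Sigma^2C\to S^{2p}$ are determined by their effect on $H^{2p}$.
So it is enough for $u$ to realize the class $v\in H^{2p}(\Fl;\Z_p)$ defined
by $\kappa\circ\rho_{\Tr}$. The translates of $v$ form an invariant class in
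$H^{2p}(\Fl;\Z_p[\mu])$. Since $|\mu|$ is prime to $p$, this class gives an
equivariant map to the first Postnikov stage of $\mu_+\wedge S^{2p}$.

The obstructions to lifting this map lie in the invariants of $\mu$ in the
groups $H^{k+1}(\Fl;\pi_k(\mu_+\wedge S^{2p}))$ for $k>2p$. Only $k=2p+1$ can
contribute. For odd $p$ the coefficients vanish. For $p=2$ the components of
the obstruction are the translates of $Sq^2v$, which lies in $H^6(V;\F_2)=0$.
\end{proof}

The Moore spectrum comes from the fundamental group of $N_r$.

\begin{lemma}\label{lem:circle}
There exist a finite $r$, a Moore space $P=S^1\cup_{p^v}e^2$, a map
$s'\colon P\to N_r$, and a stable map $\rho'\colon N_r\to\Sigma M$ with the
following properties.
\begin{enumerate}
\item The composite $P\to N_r\to((N_r)_{h\mu})\pc$ is nullhomotopic.
\item For each $h\in\mu$, the restriction of $\rho'\circ h\circ s'$ to $S^1$
is $\Tr(h)$ times the inclusion of the bottom cell.
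\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the Postnikov section of $\Sigma M$ through degree $2p+4$. For a
finite abelian $p$-group $\pi$, the maps $S^1=B\Z\to B\Z/p^r$ induce an
isomorphism
\[
\varinjlim\nolimits_r H^*(B\Z/p^r;\pi)\cong H^*(S^1;\pi).
\]
The same therefore holds with coefficients in the spectrum $L$. So for some
$r$, the bottom cell $S^1\to L$ extends over $\Sigma^\infty B\Z/p^r$. Precede
this extension by the map $N_r\to BA_r\to B\Z/p^r$ induced by the trace. For
dimensional reasons the composite lifts to a map $\rho'\colon N_r\to\Sigma M$.
Property (2) then holds for a loop representing $p^{-r}\in A_r$.

Extend this loop over $S^1\cup_{p^r}e^2$. The space $((N_r)_{h\mu})\pc$ is
simply connected. Its second homotopy group is the $p$-part of
$H_2(A_r\rtimes\mu)$, which is finite. Hence the map to it from
$S^1\cup_{p^r}e^2$ factors through a class of finite order on the top cell.
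Precede our extension by the map $P\to S^1\cup_{p^r}e^2$ that is the identity
on $S^1$ and has degree $p^{v-r}$ on the top cell. For large $v$ this
gives~(1).
\end{proof}

\section{Maps into and out of orbit spaces}\label{sec:orbits}

Let $j\ge2$, and let $Y_1,\dots,Y_j$ be $\mu$-spaces, each equal to $\Fl$ or
to some $N_r$, with $Y_1=Y_j=\Fl$. Write $K=K_j$ and
\[
F=\bigl((Y_1\times\dots\times Y_j)_{hK}\bigr)\pc .
\]
The goal of this section is to show that certain sums over $K$ factor through
$F$ as maps of spaces.

\begin{proposition}\label{prop:in-out}
Suppose that we are given
\begin{enumerate}
\item a map $s_1\colon S^2\to Y_1$, and for $2\le k\le j$ a map
$s_k\colon R_k\to Y_k$ from a connected space, whose composite with
$Y_k\to((Y_k)_{h\mu})\pc$ is nullhomotopic;
\item a map
$\phi\colon Y_1\wedge\dots\wedge Y_{j-1}\wedge S^{2p}\to X$ to a simply
connected space.
\end{enumerate}
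Then there are maps of spaces
\[
S^2\wedge R_2\wedge\dots\wedge R_j\xrightarrow{\ \sigma\ }F
\xrightarrow{\ \tau\ }X,
\]
where $\sigma$ depends only on \textup{(1)} and $\tau$ only on \textup{(2)},
such that stably
\begin{equation}\label{eq:sum}
\tau\sigma=\sum_{h\in K}\phi\circ
(h_1s_1\wedge\dots\wedge h_{j-1}s_{j-1}\wedge u\,h_js_j).
\end{equation}
\end{proposition}

\begin{proof}
Let $\pr\colon\prod Y_k\to F$ be the projection. We begin with $\tau$. Put
$Y'=Y_1\times\dots\times Y_{j-1}$, and let $K$ act on $Y'\times\mu$ using its
last coordinate on $\mu$. Applying the map $\tilde u$ of Lemma~\ref{lem:seed}
to the last factor gives
\begin{equation}\label{eq:collapse}
(Y'\times\Fl)_{hK}\longrightarrow
\bigl((Y'\times\mu)_{hK}\bigr)_+\wedge S^{2p}.
\end{equation}
Let $\phi_0\colon(Y'\times\mu)_+\wedge S^{2p}\to X$ be given by $\phi$ on the
summand indexed by $1\in\mu$, and let it be constant on the other summands.
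The sum $\sum_{h\in K}\phi_0\circ h$ determines a $K$-invariant component of
$\Map(Y'\times\mu,\Omega^{2p}X)$. The homotopy groups of this component are
abelian, and $|K|$ acts invertibly on them. The component therefore has a
homotopy fixed point, and the sum extends over the target of
\eqref{eq:collapse}. Composing and completing gives $\tau$. Since $\tilde u$
is equivariant, we have stably
\begin{equation}\label{eq:tau}
\tau\circ\pr=\sum_{h\in K}\phi\circ(\id\wedge u)\circ h ,
\end{equation}
where the collapse from the product to the smash product is understood.

Next we construct $\sigma$. The space $Y_1=\Fl$ is simply connected and
$|\mu|$ is prime to $p$, so $Y_1$ has a homotopy fixed point. Also, $K$
projects isomorphically onto the last $j-1$ factors of $\mu^j$. It follows
that the restriction of $\pr$ to $*\times Y_2\times\dots\times Y_j$ factors up
to homotopy through $\prod_{k\ge2}((Y_k)_{h\mu})\pc$.

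Put $R'=R_2\times\dots\times R_j$. By assumption (1), the map
$\pr\circ\prod s_k\colon S^2\times R'\to F$ is then nullhomotopic on
$*\times R'$. So it factors through a map
$\bar\sigma\colon S^2\wedge R'_+\to F$. The collapse
$S^2\times R'\to S^2\wedge R'_+$ has a stable section. Hence \eqref{eq:tau}
shows that, stably, $\tau\bar\sigma$ is the right side of \eqref{eq:sum}
preceded by the collapse
\[
S^2\wedge R'_+\longrightarrow S^2\wedge R_2\wedge\dots\wedge R_j .
\]
This last map has a section, because the suspension of a product splits. We
define $\sigma$ by composing such a section with $\bar\sigma$.
\end{proof}

The sums that arise from \eqref{eq:sum} are evaluated by the following lemma.

\begin{lemma}\label{lem:characters}
If $\theta\in\Ocal$ and $\ell\colon\Ocal\to\Z_p$ is linear, then
\[
\sum_{h\in K}\ell(h_1\theta)\Tr(h_2)\cdots\Tr(h_j)=(p+1)^{j-1}\ell(\theta).
\]
\end{lemma}

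\begin{proof}
The elements $h_2,\dots,h_j$ are arbitrary and $h_1=(h_2\cdots h_j)^{-1}$. So
the sum is $\ell(\theta S^{j-1})$, where
\[
S=\sum_{h\in\mu}h^{-1}\Tr(h)=\sum_{h\in\mu}(1+h^{-2}).
\]
Since $|\mu|>2$, we have $S=p+1$.
\end{proof}

\section{Passing to finite groups}\label{sec:assembly}

We now combine the preceding sections. Let $j\ge2$, and allow the entries of
$\rbold$ to be infinite. Put
\[
F(\rbold)=\bigl((N_{r_1}\times\dots\times N_{r_j})_{hK}\bigr)\pc .
\]
Replacing $N_\infty$ by $\Fl$ does not change this space. It is simply
connected, because $H_1(G(\rbold);\F_p)=0$. There is a fibration sequence
\begin{equation}\label{eq:fibration}
F(\rbold)\longrightarrow BG(\rbold)\pc\longrightarrow B^j .
\end{equation}
The main result of this section verifies the hypothesis of
Theorem~\ref{thm:criterion}.

\begin{proposition}\label{prop:factor}
Let $a=4p$ and $b=2a+1$. Let $t$ be sufficiently large, and put
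$d=2a+2+(a+t)(2p+2)$. Then the double of each of the standard maps
\[
\Sigma^dM^\vee\wedge C\longrightarrow\Sigma^dQ_b
\qquad\text{and}\qquad
\Sigma^{d+2}C\longrightarrow\Sigma^{d+2}M\wedge Q_b
\]
factors through $F(\rbold)$ for some sequence $\rbold$ with finite entries.
\end{proposition}

First we record the compactness argument.

\begin{lemma}\label{lem:compact}
Let $\rbold(k)$ be obtained from $\rbold$ by replacing each infinite entry
by $k$. Let $U$ be a finite complex whose reduced integral homology is a
finite $p$-group. Then every map $U\to F(\rbold)$ lifts up to homotopy to
$F(\rbold(k))$ for some $k$.
\end{lemma}

\begin{proof}
The map from the telescope of the spaces $F(\rbold(k))$ to $F(\rbold)$ is a
mod~$p$ homology equivalence of simply connected spaces. (Here the telescope
is not completed.) Its relative homotopy groups are therefore uniquely
$p$-divisible, and the reduced cohomology of $U$ with such coefficients
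vanishes. So the map lifts to the telescope, and hence to a finite stage.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
The self-duality of $C$ gives stable maps $\omega\colon S^\delta\to C\wedge C$
and $\epsilon\colon C\wedge C\to S^\delta$ with
\begin{equation}\label{eq:duality}
(\epsilon\wedge\id)(\id\wedge\omega)=\id,
\qquad
(\id\wedge\kappa)\,\omega=(\text{unit})\cdot\Sigma^\delta\iota .
\end{equation}
The second equation holds because $\omega$ induces a perfect copairing on
homology.

Take $j=3a+2t+1$ and $Y_k=\Fl$ for all $k$. We divide the factors, in order,
into
\begin{itemize}
\item $a$ \emph{initial} factors,
\item one \emph{main} factor,
\item $t$ \emph{middle pairs}, and
\item $a$ \emph{final pairs}.
\end{itemize}
On the initial factors, let $s_k\colon S^2\to\Fl$ represent
$1\in\Ocal=\pi_2\Fl$, except that $s_1$ represents an element
$\theta\in\Ocal$. On all other factors, let $s_k$ be the map $R\to\Fl$.
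Proposition~\ref{prop:in-out} gives a map
\[
\sigma_\theta\colon S^{2a}\wedge R\wedge(R\wedge R)^{\wedge(t+a)}
\longrightarrow F .
\]

We precede $\sigma_\theta$ by a map $\psi$ from $\Sigma^dC$. Lift $s$ to $R$,
and consider the maps
\begin{align*}
\id\wedge(s\wedge s)\omega&\colon\Sigma^{k+2p+2}C\longrightarrow
  \Sigma^kC\wedge R\wedge R\qquad(k\ge2a+2),\\
s&\colon\Sigma^{2a+2}C\longrightarrow S^{2a}\wedge R .
\end{align*}
They are in the stable range, so they are maps of spaces. Define $\psi$ by
applying the first of them $t+a$ times and then applying the second. At each
step we use the identity on the copies of $R$ already produced.

For a linear map $\ell\colon\Ocal\to\Z_p$, we define a map of spaces
\[
\phi_\ell\colon\Fl^{\wedge(j-1)}\wedge S^{2p}\longrightarrow\Sigma^dQ_b
\]
in four steps. Each step is the identity on the factors not mentioned, and we
write $\rho=\rho_{\Tr}$.
\begin{enumerate}
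\item Apply $u$ to the second member of each final pair except the last pair.
Together with the given sphere, this produces $S^{2pa}$.
\item Apply $\rho\colon S^{2pa}\wedge\Fl\to\Sigma^{2pa+2}C$ to the main
factor.
\item Apply to each middle pair in turn the map
\[
(\epsilon\wedge\id)(\id\wedge\rho\wedge\rho)\colon
\Sigma^kC\wedge\Fl\wedge\Fl\longrightarrow\Sigma^{k+2p+2}C .
\]
\item What remains is $\Sigma^{d-4a}C\wedge\Fl^{\wedge2a}$. Apply $\rho_\ell$
to the first initial factor and $\rho$ to the other copies of $\Fl$, and then
multiply to reach $\Sigma^dQ_b$.
\end{enumerate}
The maps in steps (2) and (3) are in the stable range. So is the map in step
(4) when $t$ is large.

Consider the term of \eqref{eq:sum} indexed by $h\in K$, for the map
$\phi_\ell$, preceded by $\psi$. By Lemmas~\ref{lem:summand}
and~\ref{lem:seed}, it is
\[
\ell(h_1\theta)\Tr(h_2)\cdots\Tr(h_j)\cdot f ,
\]
where $f\colon\Sigma^dC\to\Sigma^dQ_b$ is a fixed map that we read off from
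\eqref{eq:duality}. Each initial factor contributes $\iota$. The main factor
and the middle pairs together contribute the identity of $C$. Each final pair
contributes a unit multiple of $\iota$. Thus $f$ is a unit multiple of the
inclusion. By Lemma~\ref{lem:characters}, the sum over $K$ is
$\ell(\theta)$ times the inclusion, up to a unit that is independent of $\ell$
and $\theta$.

Choose a basis $\theta_1,\theta_2$ of $\Ocal$, and let $\ell_1,\ell_2$ be the
dual basis divided by this unit. Add $\phi_{\ell_1}$ and $\phi_{\ell_2}$ along
$S^{2p}$ to obtain a map to $\Sigma^dQ_b\vee\Sigma^dQ_b$. Let $\tau$ be the
map that Proposition~\ref{prop:in-out} associates to it. The composite
\begin{equation}\label{eq:composite}
\Sigma^dC\vee\Sigma^dC
\xrightarrow{\ (\sigma_{\theta_1}\psi,\ \sigma_{\theta_2}\psi)\ }F
\xrightarrow{\ \tau\ }\Sigma^dQ_b\vee\Sigma^dQ_b
\end{equation}
is stably the double of the inclusion. It is in the stable range, so it is
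homotopic to that double. Precede it by the double of
$\Sigma^dM^\vee\wedge C\to\Sigma^dC$. The source now satisfies the hypothesis
of Lemma~\ref{lem:compact}, which gives the first factorization.

For the second, insert two more factors after the first one. Both are equal to
the space $N_r$ of Lemma~\ref{lem:circle}, and on both we take $s_k=s'$.
Replace $\psi$ by its smash product with the identity of $P\wedge P$. Replace
$\phi_\ell$ by its smash product with the identity of $N_r\wedge N_r$,
followed by the map
\[
\Sigma^dQ_b\wedge N_r\wedge N_r\longrightarrow\Sigma^{d+2}M\wedge Q_b
\]
given by $\rho'\wedge\rho'$ and the multiplication of $M$. This map is in the
stable range for large $t$. In place of \eqref{eq:composite} we obtain
\[
(\Sigma^dC\wedge P\wedge P)^{\vee2}\longrightarrow F\longrightarrow
(\Sigma^{d+2}M\wedge Q_b)^{\vee2}.
\]
By Lemma~\ref{lem:compact}, the first map lifts to some $F(\rbold)$ with
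finite entries. Now restrict to $S^1\wedge S^1\subset P\wedge P$. By
Lemma~\ref{lem:circle}(2), each new factor contributes $\Tr(h_k)$ times the
bottom cell of $\Sigma M$. The calculation above therefore applies, with $j+2$
in place of $j$. After rescaling $\ell_1$ and $\ell_2$ by a unit, the
restricted composite is the double of the second standard map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integers $d$ in Proposition~\ref{prop:factor} are even, and they run
through an arithmetic progression with difference $2p+2$. For odd $p$ this
difference is prime to $p$. So we can choose $d'$, exceeding a term of the
progression by two, such that $d'-1$ is prime to $2p$ and at least $8pb$. We
can then choose a term $d$ such that $d-1$ is prime to $2p$ and at least
$pb(d'-1)$.

By Proposition~\ref{prop:factor}, the doubles of the two maps in
Theorem~\ref{thm:criterion} factor through spaces $F(\rbold)$ and
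$F(\rbold')$, where $\rbold$ and $\rbold'$ have finite entries. Hence both
factor through $Z=F(\rbold)\times F(\rbold')$, and $Z$ has no exponent.

Let $G=G(\rbold)\times G(\rbold')$. By \eqref{eq:fibration}, $Z$ is the
homotopy fiber of a map from $BG\pc$ to a finite product of copies of $B$.
That product has an exponent by Lemma~\ref{lem:base}. The long exact sequence
shows that $BG\pc$ has none.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:resolution}]
Spheres have exponents \cite{James, Toda}, and so do odd primary Moore spaces
\cite{CMN} and Eilenberg--Mac~Lane spaces. Each of the listed operations
preserves the property of having an exponent. A space has an exponent as soon
as one of its iterated loop spaces does.
\end{proof}

\end{document}
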